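\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\EL}{\mathcal E_{L,p}}
\newcommand{\LP}{L_{\Delta_p}}
\newcommand{\A}{\mathcal A}
\newcommand{\J}{\mathcal J}
\newcommand{\Tr}{\mathsf T}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\dH}{\,\mathrm d\mathcal H^{N-1}}
\newcommand{\norm}[1]{\lVert #1\rVert}

\title[Boundary traces for logarithmic $p$-Laplacians]{Boundary traces, the Pohozaev identity and Serrin's theorem for logarithmic $p$-Laplacians}
\author{Claude}
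\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We find the exact boundary behavior of solutions to the Dirichlet problem for the logarithmic $p$-Laplacian, $1<p<\infty$. If $d$ is the distance to the boundary, then $u\,|\log d|^{1/p}$ has a limit at almost every point of a Lipschitz boundary. On a $C^{1,\alpha}$ boundary the limit exists everywhere and is continuous. This trace plays the part of the normal derivative: we prove a Hopf lemma, a Pohozaev identity and a Hadamard formula with explicit constants, and we solve the corresponding overdetermined problem of Serrin. In particular, balls are the only bounded Lipschitz sets that are critical for the first Dirichlet eigenvalue at fixed volume. Hajaiej, Li and Zhan had shown that they are the only minimizers. The proofs rest on a quantity that is almost conserved across scales and that equals the energy gained by moving the boundary.
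\end{abstract}
\maketitle

\section{Introduction}\label{s1}
\subsection{Background and main ideas}
The operator $L_\Delta$ with symbol $2\log|\xi|$ is the first-order term of $(-\Delta)^s$ at $s=0$. Its Dirichlet problem was set up by Chen and Weth~\cite{CW}, and that of its nonlinear counterpart $\LP$ by Dyda, Jarohs and Sk~\cite{DJS}. Both papers show that balls minimize the first eigenvalue at fixed volume. Hajaiej, Li and Zhan~\cite{HLZ} recently proved that no other set does, by means of a strict P\'olya--Szeg\H o inequality.

For the Laplacian, the ball is even the only \emph{critical} shape. Hadamard's formula expresses the variation of the eigenvalue through the normal derivative of the eigenfunction, and Serrin's theorem~\cite{Se} says that this derivative is constant only on balls. The same boundary term appears in the Pohozaev identity. For $(-\Delta)^s$, Ros-Oton and Serra~\cite{RS1,RS2} showed that $u/d^s$ is continuous up to the boundary and takes the place of the normal derivative in that identity. This led to fractional versions of the theorems of Serrin and Hadamard~\cite{FJ,DFW}; see also the earlier work~\cite{DG}, and~\cite{IMS} for the continuity of $u/d^s$ in a nonlinear setting. These results require smooth boundaries. Even for the Laplacian, Serrin's theorem in Lipschitz domains is a recent result of Figalli and Zhang~\cite{FZ}.

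For logarithmic operators, the boundary theory has consisted of bounds. When $p=2$, interior continuity follows from Kassmann and Mimica~\cite{KM}. Under an exterior sphere condition, Chen and Weth~\cite{CW} proved that $|u|\le C|\log d|^{-\tau}$ for every $\tau<1/2$. Hern\'andez-Santamar\'ia, L\'opez R\'ios and Salda\~na~\cite{HLS} reached the optimal exponent $\tau=1/2$ and obtained a Hopf lemma. Pollastro and Soave~\cite{PS} used moving planes to treat the parallel surface problem, in which the extra condition is imposed inside the domain. To our knowledge, the existence of a boundary trace, and with it the three theorems just mentioned, was not known even for $p=2$, and the boundary rate was not known for $p\ne2$. One cannot simply let $s\to0$ in the fractional results. For normalized eigenfunctions the fractional boundary term is of order $s$, and the profile $d^s$ degenerates to a constant.

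In this paper we construct the trace and prove the three theorems, for all $1<p<\infty$ and in Lipschitz sets. The first step is to show that the interactions of a point $x$ at distances below $d(x)$ can be removed from the equation at a bounded cost. This is useful because the remaining kernel has mass $|\log d(x)|$, which is large near the boundary.

The main step is an approximate conservation law. For $\sigma\in\partial\Omega$, consider
$$
W_\sigma(t)=\max_{b\in\R}\ \frac1{|S^{N-1}|}\int_{e^{-t}<|y-\sigma|<1}\frac{|u(y)|^p-|b-u(y)|^p}{|y-\sigma|^N}\dd y,
$$
and let $a$ be the maximizer. By the first step, $u$ is close to $a$ on most of the part of the sphere $|y-\sigma|=e^{-t}$ that lies in $\Omega$. The numerator is therefore about $|a|^p$ there, and it equals $-|a|^p$ on the rest of the sphere. If the boundary is nearly flat, the two contributions to $W_\sigma'$ cancel. Hence $W_\sigma(t)$ converges, and we deduce that $t^{1/p}a$ converges as well. The limit of $W_\sigma$ also turns out to be the energy gained per unit of volume added to $\Omega$ near $\sigma$. We prove this as a one-sided estimate that allows very irregular perturbations. Applied to a vector field and its opposite, it gives the Pohozaev and Hadamard formulas. Applied to a continuous symmetrization, it gives Serrin's theorem.

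Several tools come from earlier work. Splitting a kernel of order zero at a small radius is used in~\cite{FJW} to bound eigenfunctions, and Lemma~\ref{lem2-1} below is similar in spirit to Cotlar's inequality for truncated singular integrals. Continuous Steiner symmetrization, in the form we use, is due to Brock~\cite{Br}. Combining it with a domain derivative to solve an overdetermined problem is an idea of Brock and Henrot~\cite{BH}. That it lowers nonlocal energies at a linear rate was shown in~\cite{CHVY,DV}. As in~\cite{HLZ}, we extract the strict gain from one bounded part of the kernel.

\subsection{Main results}
Throughout, $N\ge1$, $1<p<\infty$, and $\Omega\subset\R^N$ is a bounded nonempty open set with Lipschitz boundary, not necessarily connected. We write $\nu$ for its outer normal, $d(x):=\operatorname{dist}(x,\partial\Omega)$, and $j(a):=|a|^{p-2}a$. The logarithmic energy of a function with bounded support is
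\begin{equation}\label{1-1}
\begin{aligned}
\EL(u):={}&\frac p{2|S^{N-1}|}\iint\frac{|u(x)-u(y)|^p-\one_{\{|x-y|\ge1\}}\bigl(|u(x)|^p+|u(y)|^p\bigr)}{|x-y|^N}\dd x\dd y\\
&+\rho_{N,p}\int|u|^p\dd x.
\end{aligned}
\end{equation}
The value of the constant $\rho_{N,p}$, given in~\cite{DJS}, plays no role here. Let $X^p$ be the space of $u\in L^p(\R^N)$ for which the integral over $\{|x-y|<1\}$ is finite, and let $X_0^p(\Omega)$ consist of those that vanish outside $\Omega$. A function $u\in X_0^p(\Omega)$ is a \emph{solution} of $\LP u=g$ if
$$
\frac1p\frac{\mathrm d}{\mathrm ds}\Big|_{s=0}\EL(u+s\phi)=\int_\Omega g\phi\dd x\qquad\text{for all }\phi\in X_0^p(\Omega).
$$
For $p=2$ this is the Dirichlet problem for $L_\Delta$. We say that $x\to\sigma\in\partial\Omega$ \emph{nontangentially} if $x\in\Omega$ and $|x-\sigma|/d(x)$ stays bounded.

\begin{theorem}\label{thm1-1}
Let $u\in X_0^p(\Omega)$ solve $\LP u=g$ with $g\in L^\infty(\Omega)$. Then $u\in C(\R^N)$, the nontangential limit
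\begin{equation}\label{1-2}
\Tr u(\sigma):=\lim_{x\to\sigma}u(x)\,|\log d(x)|^{1/p}
\end{equation}
exists for $\mathcal H^{N-1}$-almost every $\sigma\in\partial\Omega$, and $\Tr u\in L^m(\partial\Omega)$ for all $m<\infty$. If $\partial\Omega$ is of class $C^{1,\alpha}$ for some $\alpha>0$, then $u\,|\log d|^{1/p}$ extends continuously to $\overline\Omega$.

Suppose in addition that, for some constant $K$,
\begin{equation}\label{1-3}
u\ge0,\qquad u\not\equiv0,\qquad g\ge-Ku^{p-1}(1+|\log u|).
\end{equation}
Then $u>0$ in $\Omega$ and $\Tr u>0$ almost everywhere. In the $C^{1,\alpha}$ case, $\Tr u>0$ everywhere.
\end{theorem}

We turn to semilinear equations. Let $f\in C(\R)$, $F(a):=\int_0^af$, and
$$
\J(w):=\frac1p\EL(w)-\int_{\R^N}F(w)\dd x.
$$
We call a bounded solution $u\in X_0^p(\Omega)$ of $\LP u=f(u)$ \emph{admissible} if one of the following conditions holds.
\begin{itemize}
\item[(A)] $\J(w)\ge\J(u)$ for all $w\in X_0^p(\Omega)$ with $\norm{w-u}_\infty$ small.
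\item[(B)] $f-Kj$ is nonincreasing on the range of $u$ for some constant $K$, and either $p=2$, or $p<2$ and $u>0$ in $\Omega$.
\end{itemize}
Condition (A) covers first eigenfunctions and minimizers of the torsion energy for every $p$. If $f$ is locally Lipschitz, condition (B) covers all bounded solutions for $p=2$ and all bounded positive solutions for $p<2$. Set
\begin{equation}\label{1-4}
\kappa_p:=\frac p2\int_0^1\frac{1-s^{p-1}}{1-s}\dd s,\qquad\text{so that }\kappa_2=1.
\end{equation}

\begin{theorem}\label{thm1-2}
Let $u$ be an admissible solution of $\LP u=f(u)$.
\begin{itemize}
\item[(i)] The Pohozaev identity holds:
\begin{equation}\label{1-5}
\int_\Omega\Bigl(NF(u)-\frac Np\,uf(u)+|u|^p\Bigr)\dd x=\kappa_p\int_{\partial\Omega}|\Tr u|^p\,x\cdot\nu\dH.
\end{equation}
\item[(ii)] If $u>0$ in $\Omega$ and $\Tr u$ is constant almost everywhere on $\partial\Omega$, then $\Omega$ is a ball and $u$ is radially nonincreasing about its center.
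\end{itemize}
\end{theorem}

For $f(a)=j(a)(\lambda+\mu\log|a|)$, the left-hand side of~\eqref{1-5} equals $(1-N\mu/p^2)\norm u_p^p$. Suppose that $\Omega$ is star-shaped, in the sense that $x\cdot\nu\ge0$ almost everywhere. If $p\le2$ and $\mu\ge p^2/N$, Theorems~\ref{thm1-1} and~\ref{thm1-2} show that zero is the only bounded nonnegative solution. If $p=2$ and $\mu>4/N$, it is the only bounded solution.

Finally, let $\lambda_{1,L,p}(\Omega)$ be the minimum of $\EL(w)/\norm w_p^p$ on $X_0^p(\Omega)\setminus\{0\}$, and let $\phi_\Omega$ be the nonnegative minimizer with $\norm{\phi_\Omega}_p=1$.

\begin{theorem}\label{thm1-3}
For every vector field $Z\in C^1(\R^N;\R^N)$,
\begin{equation}\label{1-6}
\frac{\mathrm d}{\mathrm d\eps}\Big|_{\eps=0}\lambda_{1,L,p}\bigl((\mathrm{id}+\eps Z)(\Omega)\bigr)=-p\,\kappa_p\int_{\partial\Omega}(\Tr\phi_\Omega)^p\,Z\cdot\nu\dH.
\end{equation}
This derivative vanishes for all $Z$ with $\int_\Omega\operatorname{div}Z\dd x=0$ if and only if $\Omega$ is a ball.
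\end{theorem}

Section~\ref{s2} contains the truncation estimate and the continuity of solutions. We study $W_\sigma$ in Section~\ref{s3} and prove Theorem~\ref{thm1-1} in Section~\ref{s4}. Section~\ref{s5} gives the one-sided energy estimate, from which Theorems~\ref{thm1-2} and~\ref{thm1-3} are derived in Section~\ref{s6}. Section~\ref{s7} describes the behavior at corners and the limits of our results. The symmetrization lemma is proved in Appendix~\ref{appA}.

\section{Truncated operators and continuity}\label{s2}
We start with a normalization. By~\cite[(6.8)]{HLZ},
\begin{equation}\label{2-1}
\EL\bigl(u(\cdot/R)\bigr)=R^N\bigl(\EL(u)-p\log R\,\norm u_p^p\bigr).
\end{equation}
A dilation therefore only adds a multiple of $j(u)$ to the equation. This affects neither the hypotheses nor the conclusions of our theorems, since $u$ will be bounded. We assume from now on that $\overline\Omega\subset B_{1/8}$. Set
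$$
k(z):=\frac{\one_{\{|z|<1\}}}{|S^{N-1}|\,|z|^N},\qquad k_r:=k\one_{\{|z|>r\}},\qquad \bar w(x,y):=w(x)-w(y),
$$
$$
E(w):=\frac12\iint|\bar w|^pk(x-y)\dd x\dd y,\qquad\langle\A w,\phi\rangle:=\frac12\iint j(\bar w)\,\bar\phi\,k(x-y)\dd x\dd y.
$$
On functions supported in $B_{1/2}$ we have $\EL=pE+\rho_{N,p}\norm\cdot_p^p$, and hence $\LP u=p\A u+\rho_{N,p}j(u)$ in $\Omega$. For a given function $u$, put
\begin{equation}\label{2-2}
\Phi(x,r,b):=\int j\bigl(b-u(y)\bigr)k_r(x-y)\dd y.
\end{equation}
This is increasing in $b$. The contribution of $k_r$ to $\langle\A u,\phi\rangle$ is $\int\phi(x)\Phi(x,r,u(x))\dd x$.

If $u\in X_0^p(\Omega)$ satisfies $|\A u|\le K(1+|u|^{p-1})$ in $\Omega$, then $u$ is bounded. To see this, test with $\phi=(u-b)_+$, $b>0$, and drop the nonnegative contribution of $k-k_r$. Since $j(a-z)\ge c_pa^{p-1}-C_p|z|^{p-1}$ for $a\ge0$, we get
$$
\int\phi\,\bigl[(c_p|\log r|-K)u^{p-1}-C(r,u,K)\bigr]\dd x\le0.
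$$
Taking $r$ small and then $b$ large gives $\phi=0$. The same applies to $-u$.

Until the end of Section~\ref{s5}, we therefore fix $u\in X_0^p(\Omega)$ with $|u|\le M$ and $|\A u|\le K$ in $\Omega$, where $M,K>0$. Unless stated otherwise, positive constants $c,C$ may depend on $N,p,\Omega,M,K$.

We shall use three elementary facts. First, for $0<r,r'<1$ and $|x-x'|\le5r$,
\begin{equation}\label{2-3}
\norm{k_r-k_{r'}}_1=|\log(r/r')|,\qquad\norm{k_r(\cdot-x)-k_r(\cdot-x')}_1\le C(N).
\end{equation}
Indeed, both translates have bounded mass on $B_{10r}(x)$ and outside $B_{1/2}(x)$, and elsewhere they differ by at most $Cr|y-x|^{-N-1}$. Second, the layers $\Gamma_\eta:=\{x\in\R^N:d(x)\le\eta\}$ satisfy
\begin{equation}\label{2-4}
|\Gamma_\eta\cap B_r(x)|\le C\eta r^{N-1}\qquad(x\in\R^N,\ \eta,r>0).
\end{equation}
Third, for $\sigma\in\partial\Omega$ let $\theta_\sigma(t)$ be the proportion of the sphere $\partial B_{e^{-t}}(\sigma)$ that lies in $\Omega$. The cone conditions give $\theta_0,t_0>0$ such that
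\begin{equation}\label{2-5}
\theta_0\le\theta_\sigma(t)\le1-\theta_0\qquad(\sigma\in\partial\Omega,\ t\ge t_0).
\end{equation}

The following lemma removes the short interactions from the equation.

\begin{lemma}\label{lem2-1}
For every Lebesgue point $x_0\in\Omega$ of $u$ and every $0<r\le d(x_0)$,
\begin{equation}\label{2-6}
|\Phi(x_0,r,u(x_0))|\le K+C(N,p)M^{p-1}.
\end{equation}
\end{lemma}
\begin{proof}
We prove the upper bound; the lower bound follows by considering $-u$. Let $-2M\le b<u(x_0)$ and set
$$
\eta(x):=b+3M\min\{|x-x_0|/r,1\},\qquad\phi:=(u-\eta)_+.
$$
Then $\phi\in X_0^p(\Omega)$, $\phi\not\equiv0$, and $\phi=0$ outside $B_r(x_0)$. By monotonicity, $j(\bar u)\bar\phi\ge j(\bar\eta)\bar\phi$. Hence the contribution of $k-k_r$ to $\langle\A u,\phi\rangle$ is at least
$$
\int\phi(x)\int_{B_r(x)}j(\bar\eta)\,k(x-y)\dd y\dd x\ge-\frac{(3M)^{p-1}}{p-1}\int\phi\dd x.
$$
Where $\phi(x)>0$ we have $u(x)>b$, so by~\eqref{2-3}
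$$
\Phi(x,r,u(x))\ge\Phi(x,r,b)\ge\Phi(x_0,r,b)-C(N,p)M^{p-1}.
$$
Since $\langle\A u,\phi\rangle\le K\int\phi$, we obtain $\Phi(x_0,r,b)\le K+C(N,p)M^{p-1}$. Now let $b\uparrow u(x_0)$.
\end{proof}

Continuity follows because the mass of $k_r$ is unbounded as $r\to0$. Put $q:=\max\{1,p-1\}$. Then $q<p$, and $j^{-1}$ is H\"older continuous with exponent $1/q$ on bounded sets.

\begin{lemma}\label{lem2-2}
The function $u$ is continuous on $\R^N$, and
\begin{equation}\label{2-7}
|u(x)-u(x')|\le C\bigl|\log|x-x'|\bigr|^{-1/q}\qquad\text{if }x\in\Omega,\ |x-x'|\le d(x)/2.
\end{equation}
\end{lemma}
\begin{proof}
Let $x,x'$ be Lebesgue points with $r:=|x-x'|\le d(x)/2$. By~\eqref{2-6} and~\eqref{2-3},
$$
c\,|u(x)-u(x')|^q\,|\log r|\le|\Phi(x,r,u(x))-\Phi(x,r,u(x'))|\le C.
$$
Thus $u$ has a representative that is continuous in $\Omega$ and satisfies~\eqref{2-7}.

Let $m$ be the upper limit of $u(x)$ as $d(x)\to0$, and suppose that $m>0$. Take $x_n\in\Omega$ with $u(x_n)\to m$ and $e^{-t_n}:=d(x_n)\to0$, and let $\sigma_n$ be a nearest boundary point. For each small $\eta>0$ we have $u\le m+\eta$ near $\partial\Omega$. So~\eqref{2-5} gives, for large $n$,
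$$
\Phi(\sigma_n,e^{-t_n},u(x_n))\ge t_n\bigl(\theta_0(m-\eta)^{p-1}-(2\eta)^{p-1}\bigr)-C_\eta.
$$
The left-hand side is bounded by~\eqref{2-6} and~\eqref{2-3}, which is a contradiction for small $\eta$. Applying the same argument to $-u$, we conclude that $u(x)\to0$ as $d(x)\to0$.
\end{proof}

\section{An almost conserved quantity}\label{s3}
For $\sigma\in\partial\Omega$, $t>0$ and $b\in\R$, define
\begin{equation}\label{3-1}
G_\sigma(t,b):=\int\bigl(|b-u(y)|^p-|u(y)|^p\bigr)k_{e^{-t}}(y-\sigma)\dd y.
\end{equation}
This function is strictly convex in $b$, with derivative $p\Phi(\sigma,e^{-t},b)$. Its minimizer $a_\sigma(t)$ lies in $[-M,M]$ and is continuous in $(\sigma,t)$. We set
$$
W_\sigma(t):=-G_\sigma(t,a_\sigma(t)).
$$
Since $G_\sigma(t,0)=0$, we have $0\le W_\sigma(t)\le Ct$, and $W_\sigma(t)=0$ whenever $a_\sigma(t)=0$.

Let $\zeta_\sigma(t)$ be the proportion of $\partial B_{e^{-t}}(\sigma)$ on which $d<t^{-2}e^{-t}$. By~\eqref{2-4}, $\int_t^{t+1}\zeta_\sigma\le Ct^{-2}$, and so
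\begin{equation}\label{3-2}
\int_t^\infty\zeta_\sigma(\tau)\dd\tau\le C/t\qquad(t\ge1).
\end{equation}
We fix $t_1:=2\max\{1,t_0\}$ and $\delta:=1/(2pq)$, and put
$$
e_\sigma(t):=\frac{|2\theta_\sigma(t)-1|}t+t^{-1-\delta}+\zeta_\sigma(t).
$$
The next lemma compares $u$ with $a_\sigma$ and estimates the variation of $W_\sigma$.

\begin{lemma}\label{lem3-1}
Let $\sigma\in\partial\Omega$ and $t\ge t_1$, and write $a=a_\sigma(t)$ and $W=W_\sigma(t)$.
\begin{itemize}
\item[(i)] We have $t|a|^p\le CW$, and $t|b|^p\le C(G_\sigma(t,b)+W+t|a|^p)$ for all $b\in\R$.
\item[(ii)] If $x\in\Omega$, $|x-\sigma|\le5e^{-t}$ and $d(x)\ge t^{-2}e^{-t}$, then
\begin{equation}\label{3-3}
|\Phi(\sigma,e^{-t},u(x))|\le C\log t,\qquad|u(x)-a|\le Ct^{-\delta}\bigl(|a|+t^{-1/p}\bigr).
\end{equation}
\item[(iii)] The function $W_\sigma$ is Lipschitz, and $|W_\sigma'|\le Ce_\sigma\,(1+W_\sigma)$ a.e. on $(t_1,\infty)$.
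\end{itemize}
\end{lemma}
\begin{proof}
By~\eqref{2-5}, the kernel in~\eqref{3-1} has mass at least $ct$ outside $\Omega$, where $u=0$. As $\Phi(\sigma,e^{-t},a)=0$, it follows that $\Phi(\sigma,e^{-t},b)$ has the sign of $b-a$ and
\begin{equation}\label{3-4}
|\Phi(\sigma,e^{-t},b)|\ge ct\,|j(b)-j(a)|.
\end{equation}
Integration in $b$ gives $G_\sigma(t,b)+W\ge ct\bigl(|b|^p-|a|^p-pj(a)(b-a)\bigr)$. The choice $b=0$ proves the first part of (i), and Young's inequality proves the second.

For (ii), apply~\eqref{2-6} at $x$ with radius $t^{-2}e^{-t}$. Then use~\eqref{2-3} to change the radius to $e^{-t}$ and the center to $\sigma$. This proves the first estimate. With $A:=|a|+t^{-1/p}$, inequality~\eqref{3-4} now yields
$$
|j(u(x)/A)-j(a/A)|\le\frac{C\log t}{tA^{p-1}}\le Ct^{-1/p}\log t\le Ct^{-1/(2p)}.
$$
Since $|a/A|\le1$, the H\"older continuity of $j^{-1}$ gives the second estimate.

The functions $G_\sigma(\cdot,b)$ with $|b|\le M$ are uniformly Lipschitz, and they are $C^1$ by Lemma~\ref{lem2-2}. Hence $W_\sigma$ is Lipschitz. Moreover $W_\sigma\ge-G_\sigma(\cdot,a)$, with equality at $t$. At a point of differentiability we thus have
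\begin{equation}\label{3-5}
W_\sigma'(t)=\int_{S^{N-1}}\bigl(|u|^p-|a-u|^p\bigr)(\sigma+e^{-t}\omega)\dd\omega,
\end{equation}
where $\mathrm d\omega$ is the uniform probability measure. Outside $\Omega$ the integrand equals $-|a|^p$. At points of $\Omega$ with $d\ge t^{-2}e^{-t}$, it equals $|a|^p+O(t^{-\delta}A^p)$ by (ii). Elsewhere it is bounded. Therefore
$$
\bigl|W_\sigma'(t)-(2\theta_\sigma(t)-1)|a|^p\bigr|\le Ct^{-\delta}\bigl(|a|^p+t^{-1}\bigr)+C\zeta_\sigma(t),
$$
and (iii) follows from (i).
\end{proof}

In view of (iii), the relevant measure of flatness at $\sigma$ is
\begin{equation}\label{3-6}
D(\sigma):=\int_1^\infty|2\theta_\sigma(t)-1|\,\frac{\mathrm dt}t.
\end{equation}
Gronwall's inequality, \eqref{3-2} and (i) give
\begin{equation}\label{3-7}
Y(\sigma):=\sup_{t>0}\bigl(1+W_\sigma(t)+t|a_\sigma(t)|^p\bigr)^{1/p}\le Ce^{CD(\sigma)}.
\end{equation}
On a Lipschitz boundary, the right-hand side has all moments.

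\begin{lemma}\label{lem3-2}
For every $m>0$, we have $e^{mD}\in L^1(\partial\Omega)$.
\end{lemma}
\begin{proof}
If $N=1$, then $\theta_\sigma(t)=1/2$ for large $t$. If $N\ge2$, we may work in a chart in which $\Omega$ is the epigraph of a Lipschitz function $\gamma$ on $\R^{N-1}$. For a dyadic cube $Q\subset\R^{N-1}$ of side $l(Q)$, let $L_Q$ be the affine function closest to $\gamma$ in $L^2(3Q)$, and put
$$
\beta_Q^2:=l(Q)^{-N-1}\int_{3Q}|\gamma-L_Q|^2.
$$
Dorronsoro's theorem~\cite{Do}, in its usual form for Lipschitz functions, states that $\sum_{Q\subset R}\beta_Q^2|Q|\le C|R|$ for every dyadic cube $R$. By the John--Nirenberg inequality, $\exp(c\sum_{Q\subset R}\beta_Q^2\one_Q)$ is integrable on $R$ for some $c>0$.

The functions $\gamma-L_Q$ are uniformly Lipschitz, so $\sup_{3Q}|\gamma-L_Q|\le C\beta_Q^{2/(N+1)}l(Q)$. Let $\sigma$ lie above $Q$, and let $l(Q)/2<e^{-t}\le l(Q)$ with $l(Q)$ small. Then $\Omega\cap\partial B_{e^{-t}}(\sigma)$ differs from a hemisphere only within a band of relative width $C\beta_Q^{2/(N+1)}$. Thus $|2\theta_\sigma(t)-1|^{N+1}\le C\beta_Q^2$. It follows that
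$$
D_1(\sigma):=\int_1^\infty|2\theta_\sigma(t)-1|^{N+1}\dd t
$$
satisfies $e^{cD_1}\in L^1(\partial\Omega)$ for some $c>0$. By H\"older's inequality, $D\le CD_1^{1/(N+1)}$, and the lemma follows.
\end{proof}

\section{Proof of Theorem~\ref{thm1-1}}\label{s4}
We now pass from the convergence of $W_\sigma(t)$ to that of
$$
b_\sigma(t):=t^{1/p}a_\sigma(t).
$$
We shall need two identities, both obtained by substituting $\xi=(1-s)^p$:
\begin{equation}\label{4-1}
\int_0^1(\xi^{-1/p}-1)^{p-1}\dd\xi=1,\qquad1+\int_0^1\bigl((\xi^{-1/p}-1)^p-\xi^{-1}\bigr)\dd\xi=-2\kappa_p.
\end{equation}

\begin{proposition}\label{prop4-1}
Let $\Sigma\subset\partial\Omega$ be a nonempty set on which the integral~\eqref{3-6} converges uniformly. Then, as $t\to\infty$, $b_\sigma(t)$ converges uniformly on $\Sigma$ to a limit $b_\sigma(\infty)$, and $W_\sigma(t)\to\kappa_p|b_\sigma(\infty)|^p$.
\end{proposition}
\begin{proof}
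By~\eqref{3-7}, the functions $b_\sigma$ and $W_\sigma$ are uniformly bounded for $\sigma\in\Sigma$; constants in this proof may depend on the bound. By Lemma~\ref{lem3-1}(iii), $W_\sigma(t)$ converges uniformly on $\Sigma$. We write the limit as $\kappa_p\ell(\sigma)^p$ with $\ell(\sigma)\ge0$.

\emph{Step 1: the limiting equation.} Let $\sigma_n\in\Sigma$ and $t_n\to\infty$. For $0<\xi\le1$ and $\omega\in S^{N-1}$, set
$$
b_n(\xi):=b_{\sigma_n}(\xi t_n),\qquad y:=\sigma_n+e^{-\xi t_n}\omega,\qquad U_n(\xi,\omega):=t_n^{1/p}u(y).
$$
Let $\Psi_n(z)$ be either $j(b_n(1)-z)$ or $|b_n(1)-z|^p-|z|^p$. These functions are equicontinuous on bounded sets, and $|\Psi_n(z)|\le C(1+|z|^{p-1})$. We claim that
\begin{equation}\label{4-2}
\int_0^1\!\int_{S^{N-1}}\Psi_n(U_n)\dd\omega\dd\xi=\frac12\Psi_n(0)+\frac12\int_0^1\Psi_n\bigl(\xi^{-1/p}b_n(\xi)\bigr)\dd\xi+o(1).
\end{equation}
Write $\tau=\xi t_n$. The pairs $(\xi,\omega)$ with $\tau<t_1$ or $d(y)<\tau^{-2}e^{-\tau}$ have measure $O(1/t_n)$ by~\eqref{3-2}. They contribute $O(t_n^{-1/p})$ to the left-hand side. For all other pairs, $U_n=0$ if $y\notin\Omega$, while~\eqref{3-3} gives
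$$
|U_n-\xi^{-1/p}b_n(\xi)|\le C(\xi t_n)^{-\delta}\xi^{-1/p}\qquad\text{if }y\in\Omega.
$$
Furthermore, $\theta_{\sigma_n}(\xi t_n)\to1/2$ in measure on $(0,1)$, by the assumption on $\Sigma$. Dominated convergence, with majorant $C\xi^{-(p-1)/p}$, proves~\eqref{4-2}. The left-hand side of~\eqref{4-2} equals $0$ for the first choice of $\Psi_n$, and $-W_{\sigma_n}(t_n)$ for the second.

\emph{Step 2: a strong maximum principle.} Suppose that $b_n(1)\to\beta$ and $\ell(\sigma_n)\to\ell$, and that
\begin{equation}\label{4-3}
\limsup_nb_n(\xi)\le\beta\ \text{ for all }\xi,\qquad\text{or}\qquad\liminf_nb_n(\xi)\ge\beta\ \text{ for all }\xi.
\end{equation}
We show that $|\beta|=\ell$. Consider
$$
I_n(\xi):=j\bigl(b_n(1)-\xi^{-1/p}b_n(\xi)\bigr)-j\bigl(\beta-\xi^{-1/p}\beta\bigr).
$$
The first case of~\eqref{4-2} and the first identity in~\eqref{4-1} give $\int_0^1I_n\to0$. By~\eqref{4-3} and dominated convergence, either the negative or the positive part of $I_n$ tends to zero in $L^1$. Hence $I_n\to0$ in $L^1$, and $b_n\to\beta$ in measure. The second case of~\eqref{4-2} and the second identity in~\eqref{4-1} now give $W_{\sigma_n}(t_n)\to\kappa_p|\beta|^p$, that is, $|\beta|=\ell$.

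\emph{Step 3: conclusion.} Set
$$
m^+:=\limsup_{t\to\infty}\sup_{\sigma\in\Sigma}\bigl(|b_\sigma(t)|-\ell(\sigma)\bigr),\qquad m^-:=\liminf_{t\to\infty}\inf_{\sigma\in\Sigma}\bigl(|b_\sigma(t)|-\ell(\sigma)\bigr).
$$
Choose $(\sigma_n,t_n)$ realizing $m^+$, with $b_n(1)\to\beta$ and $\ell(\sigma_n)\to\ell$. Then $\limsup|b_n(\xi)|\le\ell+m^+=|\beta|$ for every $\xi$. So~\eqref{4-3} holds, and Step 2 gives $m^+=0$.

Suppose that $m^-<0$, and choose a sequence realizing $m^-$ in the same way. Then $\ell=|\beta|-m^->0$. By uniform convergence, there is $T$ such that $W_{\sigma_n}>0$ on $[T,\infty)$ for large $n$. Thus $b_{\sigma_n}$ does not vanish there, and along a subsequence it has a fixed sign. Since $\liminf|b_n(\xi)|\ge\ell+m^-=|\beta|$, condition~\eqref{4-3} holds again. Step 2 gives $m^-=0$, a contradiction.

Consequently, for each $\eta>0$ there is $T_\eta$ such that $\bigl||b_\sigma(t)|-\ell(\sigma)\bigr|<\eta$ for $t\ge T_\eta$ and $\sigma\in\Sigma$. On $[T_\eta,\infty)$, the continuous function $b_\sigma$ either has one sign or satisfies $|b_\sigma|<2\eta$. In both cases its oscillation is at most $4\eta$, which proves uniform convergence.
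\end{proof}

The errors in Lemma~\ref{lem3-1} are additive, so they do not directly exclude a zero limit. To prove positivity, we apply the estimates to a truncation of $u$ for which $W_\sigma$ starts from a large value.

\begin{proposition}\label{prop4-2}
Assume~\eqref{1-3}. Then $u>0$ in $\Omega$, and $b_\sigma(\infty)>0$ whenever $D(\sigma)<\infty$.
\end{proposition}
\begin{proof}
Constants here may also depend on $u$ and on the constant in~\eqref{1-3}. For small $m>0$, that condition gives
\begin{equation}\label{4-4}
\A u\ge-Cm^{p-1}|\log m|\qquad\text{on }\Omega\cap\{u<m\}.
\end{equation}
We first claim that, for some $r_0>0$,
\begin{equation}\label{4-5}
u(x_0)\ge m:=|\log r|^{-2/(p-1)}\qquad\text{if }x_0\in\Omega,\ 0<r\le\min\{d(x_0),r_0\}.
\end{equation}
If not, let $\eta:=m(1-|x-x_0|/r)_+$ and test with $\phi:=(\eta-u)_+\not\equiv0$. As in Lemma~\ref{lem2-1}, the contribution of $k-k_r$ is at most $Cm^{p-1}\int\phi$. The function $u$ is bounded away from zero on some fixed ball. Hence, if $r_0$ is small, $\Phi(x,r,u(x))\le m^{p-1}|\log r|-c$ wherever $\phi(x)>0$. Together with~\eqref{4-4}, this gives $c\le Cm^{p-1}(|\log r|+|\log m|)$, which is false for small $r_0$. This proves~\eqref{4-5}, and in particular $u>0$ in $\Omega$.

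Let $T$ be large, $m:=(2T)^{-2/(p-1)}$, and $\tilde u:=\min\{u/m,1\}$. A tilde will mark the quantities associated with $\tilde u$, and constants will not depend on $T$. We claim that
\begin{equation}\label{4-6}
\tilde\Phi(x,r,\tilde u(x))\ge-C\log T\qquad(x\in\Omega,\ 0<r\le d(x)).
\end{equation}
This is obvious if $\tilde u(x)=1$. If $\tilde u(x)<1$, the proof of the lower bound in Lemma~\ref{lem2-1} needs only test functions $\phi\ge0$ that vanish on $\{u\ge m\}$. For these, a pointwise comparison of the integrands and~\eqref{4-4} give
$$
\langle\A\tilde u,\phi\rangle\ge m^{1-p}\langle\A u,\phi\rangle\ge-C\log T\int\phi\dd x.
$$
So that proof applies, with $M=1$, and yields~\eqref{4-6}.

Part (i) of Lemma~\ref{lem3-1} and formulas~\eqref{3-4} and~\eqref{3-5} hold for $\tilde u$, since they use only that the function is continuous and vanishes outside $\Omega$. For $t\ge T$, inequality~\eqref{4-6} gives the one-sided form of~\eqref{3-3}:
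\begin{equation}\label{4-7}
\tilde\Phi(\sigma,e^{-t},\tilde u(x))\ge-C\log t,\qquad\tilde u(x)\ge\tilde a-Ct^{-\delta}(\tilde a+t^{-1/p}).
\end{equation}
Here $\tilde a\ge0$, so $z\mapsto|z|^p-|\tilde a-z|^p$ is nondecreasing. From~\eqref{3-5} we obtain $\tilde W_\sigma'\ge-Ce_\sigma(1+\tilde W_\sigma)$ on $(T,\infty)$, and therefore
\begin{equation}\label{4-8}
1+\tilde W_\sigma(t)\ge ce^{-CD(\sigma)}\,\tilde W_\sigma(T)\qquad(t\ge T).
\end{equation}

By~\eqref{4-5}, $\tilde u=1$ at all points of $\Omega$ with $d\ge e^{-2T}$. By~\eqref{2-5} and~\eqref{3-2}, these points have mass at least $cT$ for the kernel $k_{e^{-T}}(\cdot-\sigma)$. Thus $\tilde G_\sigma(T,b)\le Tb^p-cTb$ for $0<b<1$, and so $\tilde W_\sigma(T)\ge cT$. For $T$ large,~\eqref{4-8} shows that $\tilde W_\sigma\ge1$ on $[T,\infty)$. Since $u\ge m\tilde u$, the same monotonicity as above gives
$$
W_\sigma(t)\ge-G_\sigma(t,m\tilde a_\sigma(t))\ge m^p\tilde W_\sigma(t)\ge m^p.
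$$
As $b_\sigma\ge0$, Proposition~\ref{prop4-1} yields $b_\sigma(\infty)>0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm1-1}]
Boundedness and continuity were proved in Section~\ref{s2}. By Lemma~\ref{lem3-2}, $D(\sigma)<\infty$ for almost every $\sigma$. Fix such a point and apply Proposition~\ref{prop4-1} with $\Sigma=\{\sigma\}$. Let $x\to\sigma$ nontangentially and put $e^{-t}=|x-\sigma|$. Then~\eqref{3-3} applies for large $t$, and $|\log d(x)|/t\to1$. Hence the limit~\eqref{1-2} exists and equals $b_\sigma(\infty)$. Since $|\Tr u|\le Y$, the integrability follows from~\eqref{3-7} and Lemma~\ref{lem3-2}.

If $\partial\Omega$ is $C^{1,\alpha}$, then $|2\theta_\sigma(t)-1|\le Ce^{-\alpha t}$, and we may take $\Sigma=\partial\Omega$. The uniform limit $b_\sigma(\infty)$ is then continuous in $\sigma$. Applying~\eqref{3-3} with $\sigma$ a nearest boundary point to $x$, we obtain the continuous extension. The assertions under~\eqref{1-3} follow from Proposition~\ref{prop4-2}.
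\end{proof}

By dominated convergence, we have also shown that
\begin{equation}\label{4-9}
W_{\cdot}(t)\longrightarrow\kappa_p|\Tr u|^p\quad\text{in }L^1(\partial\Omega)\text{ as }t\to\infty.
\end{equation}

\section{The energy of a displacement}\label{s5}
A \emph{displacement} of $(\Omega,u)$ is a family of measurable sets $\Omega_\eps$ and functions $v_\eps\in X^p$, defined for small $\eps>0$, such that
\begin{gather}
\Omega_\eps\mathbin\triangle\Omega\subset\Gamma_\eps,\qquad v_\eps=0\text{ outside }\Omega_\eps,\qquad v_\eps(x)\in u\bigl(\overline{B_\eps(x)}\bigr)\text{ for all }x,\label{5-1}\\
\Bigl|\int(v_\eps-u)\phi\dd x\Bigr|\le C_0\,\eps\norm\phi_{C^1}\qquad\text{for all }\phi\in C_c^1(\R^N),\label{5-2}
\end{gather}
with $C_0$ independent of $\eps$. No regularity of $\Omega_\eps$ is required.

For $\varphi\in L^1(\partial\Omega)$ and $x\in\Gamma_{3\eps}$, let $[\varphi]_\eps(x)$ be the mean of $\varphi$ over $\partial\Omega\cap B_{4\eps}(x)$. This set has measure at least $c\eps^{N-1}$, so Fubini's theorem gives
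\begin{equation}\label{5-3}
\int_{\Gamma_{3\eps}}\bigl|[\varphi]_\eps\bigr|\dd x\le C\eps\norm\varphi_{L^1(\partial\Omega)}.
\end{equation}
We turn $v_\eps$ into a competitor in $\Omega$ by restoring $u$ near the boundary. Let $\chi_\eps:=\min\{1,(3-d/\eps)_+\}$ and
\begin{equation}\label{5-4}
w_\eps:=\chi_\eps u+(1-\chi_\eps)v_\eps\in X_0^p(\Omega).
\end{equation}
The trace controls the energy spent in this operation.

\begin{proposition}\label{prop5-1}
For every displacement, as $\eps\downarrow0$,
\begin{equation}\label{5-5}
E(v_\eps)\ge E(w_\eps)-\kappa_p\int\bigl[|\Tr u|^p\bigr]_\eps(\one_{\Omega_\eps}-\one_\Omega)\dd x-o(\eps).
\end{equation}
\end{proposition}
\begin{proof}
We drop the index $\eps$ from $v,w,\chi$, and put $t:=|\log\eps|$, $\Gamma:=\Gamma_{3\eps}$ and $m_\eps:=\max_{\Gamma_{5\eps}}|u|$. By Lemma~\ref{lem2-2}, $m_\eps\to0$. We have $w=v$ outside $\Gamma$, and $|u|,|v|,|w|\le m_\eps$ on $\Gamma_{4\eps}$.

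\emph{Step 1: pairs with $|x-y|\le\eps$.} Only pairs in $\Gamma_{4\eps}\times\Gamma_{4\eps}$ contribute to $E(w)-E(v)$. For these,
$$
\bar w=\chi(x)\bar u+(1-\chi(x))\bar v+(u-v)(y)\,\bar\chi.
$$
By convexity and the Lipschitz bound for $\chi$, it follows that
$$
|\bar w|^p-|\bar v|^p\le|\bar u|^p+Cm_\eps^p\,|x-y|/\eps.
$$
We integrate against $k(x-y)$ over $y\in B_\eps(x)$. Where $|x-y|\le d(x)/2$ we use~\eqref{2-7}, and elsewhere $|\bar u|\le2m_\eps$. The result is at most
$$
C\int_t^\infty\tau^{-p/q}\dd\tau+Cm_\eps^p\Bigl(1+\log^+\frac{2\eps}{d(x)}\Bigr).
$$
Since $p>q$, its integral over $x\in\Gamma_{4\eps}$ is $o(\eps)$ by~\eqref{2-4}.

\emph{Step 2: pairs with $|x-y|>\eps$.} By~\eqref{2-4}, $\int_\Gamma k_\eps(x-y)\dd y\le C$ for all $x$. So the pairs in $\Gamma\times\Gamma$ contribute $O(m_\eps^p\eps)$. Up to $o(\eps)$, the contribution of $k_\eps$ to $E(v)-E(w)$ is therefore
$$
\int_\Gamma\int_{\R^N}\bigl(|v(x)-v(y)|^p-|w(x)-v(y)|^p\bigr)k_\eps(x-y)\dd y\dd x.
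$$
The bracket is bounded by $Cm_\eps$. By~\eqref{2-3}, moving the center of the kernel to any $\sigma\in\partial\Omega\cap B_{4\eps}(x)$ changes the inner integral by $O(m_\eps)$. Let $\widehat G_\sigma(b)$ be given by~\eqref{3-1} with $v$ in place of $u$, at the present value of $t$. Averaging over $\sigma$ and using Step 1, we obtain
\begin{equation}\label{5-6}
E(v)-E(w)\ge\int_\Gamma\bigl[\widehat G_\cdot(v(x))-\widehat G_\cdot(w(x))\bigr]_\eps(x)\dd x-o(\eps).
\end{equation}

\emph{Step 3: comparison of $\widehat G_\sigma$ with $G_\sigma$.} Fix $\sigma$ with $Y:=Y(\sigma)<\infty$, and set $\delta':=\delta\min\{1,p-1\}\le1/(2p)$. We claim that
\begin{equation}\label{5-7}
|\widehat G_\sigma(b)-G_\sigma(t,b)|\le Ct^{-\delta'}\bigl(t|b|^p+Y^p\bigr)\qquad(|b|\le M).
\end{equation}
The difference of the two integrands at $y$ is $p\int_0^b\bigl(j(s-v(y))-j(s-u(y))\bigr)\dd s$. Write $|y-\sigma|=e^{-\tau}$ with $0<\tau<t$. The points with $\tau<t_1$ or $d(y)\le\eps+\tau^{-2}e^{-\tau}$ have bounded mass for $k_\eps(\cdot-\sigma)$, by~\eqref{2-4}. They contribute at most $C|b|$.

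At the other points, $u(y)=v(y)=0$ if $y\notin\Omega$. If $y\in\Omega$, then~\eqref{5-1} and~\eqref{3-3} show that both $u(y)$ and $v(y)$ lie within $CY\tau^{-1/p-\delta}$ of $a_\sigma(\tau)$. Now $j$ is homogeneous and locally H\"older with exponent $\min\{1,p-1\}$. So the difference of the integrands is at most $C|b|(|b|+Y\tau^{-1/p})^{p-1}\tau^{-\delta'}$. Integration over $\tau<t$ bounds the left-hand side of~\eqref{5-7} by
$$
C|b|+Ct^{-\delta'}\bigl(t|b|^p+t^{1/p}|b|\,Y^{p-1}\bigr).
$$
As $Y\ge1$, Young's inequality gives~\eqref{5-7}.

\emph{Step 4: conclusion.} Write $a=a_\sigma(t)$ and $W=W_\sigma(t)$. By~\eqref{5-7} and Lemma~\ref{lem3-1}(i), for small $\eps$ and $|b|\le M$,
$$
\widehat G_\sigma(b)+W\ge(1-Ct^{-\delta'})\bigl(G_\sigma(t,b)+W\bigr)-Ct^{-\delta'}Y^p\ge-Ct^{-\delta'}Y^p.
$$
Since $\widehat G_\sigma(0)=0$ and $v=0$ outside $\Omega_\eps$, this implies
\begin{equation}\label{5-8}
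\widehat G_\sigma(v(x))\ge-W\one_{\Omega_\eps}(x)-Ct^{-\delta'}Y^p.
\end{equation}

Next let $x\in\Gamma\cap\Omega$ with $d(x)\ge\eps t^{-2}$ and $|x-\sigma|<4\eps$. Because $\chi=1$ on $\Gamma_{2\eps}$, the number $w(x)$ is a convex combination of values of $u$ at points to which~\eqref{3-3} applies. Since $\Phi$ is monotone in its last variable, both estimates in~\eqref{3-3} hold with $w(x)$ in place of $u(x)$. Hence $t|w(x)|^p\le CY^p$ and, by convexity,
$$
G_\sigma(t,w(x))+W\le p\,\Phi(\sigma,\eps,w(x))\,(w(x)-a)\le CYt^{-1/p}\log t.
$$
Using~\eqref{5-7}, and $w=0$ outside $\Omega$, we find that for $x\in\Gamma$ with $d(x)\ge\eps t^{-2}$,
\begin{equation}\label{5-9}
\widehat G_\sigma(w(x))\le-W\one_\Omega(x)+Ct^{-\delta'}Y^p.
\end{equation}
The points with $d(x)<\eps t^{-2}$ have measure $O(\eps t^{-2})$, and there $|\widehat G_\sigma(w(x))|+W\le Ct$. Using~\eqref{5-9} on all of $\Gamma$ therefore causes an error $o(\eps)$. We insert~\eqref{5-8} and~\eqref{5-9} into~\eqref{5-6}. Since $Y^p\in L^1(\partial\Omega)$, estimate~\eqref{5-5} follows from~\eqref{5-3} and~\eqref{4-9}.
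\end{proof}

For an admissible solution, we can replace $w_\eps$ by $u$. This is the only place where (A) or (B) is used.

\begin{proposition}\label{prop5-2}
Let $u$ be an admissible solution of $\LP u=f(u)$. For every displacement,
\begin{equation}\label{5-10}
\J(v_\eps)\ge\J(u)-\kappa_p\int\bigl[|\Tr u|^p\bigr]_\eps(\one_{\Omega_\eps}-\one_\Omega)\dd x-o(\eps).
\end{equation}
\end{proposition}
\begin{proof}
Put $h:=(f-\rho_{N,p}j)/p$ and $H(a):=\int_0^ah$. Then $\A u=h(u)$ and $\J(w)=E(w)-p\int H(w)$. With $m_\eps$ as above, $\norm{v_\eps-w_\eps}_1\le Cm_\eps\eps$, so $\int(H(v_\eps)-H(w_\eps))=o(\eps)$. By Proposition~\ref{prop5-1}, it suffices to show that $\J(w_\eps)\ge\J(u)-o(\eps)$. Under (A) this holds because $w_\eps\to u$ uniformly.

Assume (B). Write $w=w_\eps$, $z:=w-u$, and $R(a,b):=|a|^p-|b|^p-pj(b)(a-b)\ge0$. The values of $w$ lie in the range of $u$, on which $h-K'j$ is nonincreasing for some $K'>0$. Testing the equation with $z$, we get
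$$
\J(w)-\J(u)\ge\frac12\iint R(\bar w,\bar u)\,k(x-y)\dd x\dd y-K'\int_\Omega R(w,u)\dd x.
$$
As $p\le2$, we have $R(a,b)\ge c(a-b)^2$ on bounded sets. Hence the right-hand side is at least
\begin{equation}\label{5-11}
c\iint_{\Omega\times\Omega}\bar z^2\,k(x-y)\dd x\dd y+\int_\Omega R(w,u)\Bigl(\int_{\R^N\setminus\Omega}k(x-y)\dd y-K'\Bigr)\dd x.
\end{equation}
By~\eqref{2-3} and~\eqref{2-5}, there is $d_0>0$ such that the last bracket is nonnegative where $d(x)<d_0$. On $\Omega':=\{x\in\Omega:d(x)\ge d_0\}$ we have $R(w,u)\le C'z^2$ with $C'$ independent of $\eps$, because $p=2$ or $\min_{\Omega'}u>0$.

Since $k$ is not integrable at the origin, for each $\eta>0$ there is a probability density $\Lambda\in C_c^\infty(B_{d_0})$ with $\Lambda\le\eta k$. For $x\in\Omega'$, Jensen's inequality gives
$$
z(x)^2\le2\eta\int_\Omega\bar z^2\,k(x-y)\dd y+2|\Lambda*z(x)|^2.
$$
For small fixed $\eta$, the first term is absorbed by the double integral in~\eqref{5-11}. The second is $O(\eps^2)$, by~\eqref{5-2} and the bound on $\norm{v_\eps-w_\eps}_1$. Thus $\J(w)\ge\J(u)-O(\eps^2)$.
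\end{proof}

\section{Proof of Theorems~\ref{thm1-2} and~\ref{thm1-3}}\label{s6}
We first apply Proposition~\ref{prop5-2} to smooth deformations. Only the values of a vector field near $\overline\Omega$ matter, so let $Z\in C_c^1(B;\R^N)$ with $B:=B_{1/2}$. For small $|\eps|$, the map $\psi_\eps:=\mathrm{id}+\eps Z$ is a diffeomorphism of $B$. By the intersecting chords theorem,
$$
V(x):=\int_{\R^N\setminus B}k(x-y)\dd y=-\tfrac12\log\bigl(\tfrac14-|x|^2\bigr)\qquad(x\in B).
$$
For $w\in X_0^p(\Omega)$, a change of variables yields
\begin{equation}\label{6-1}
\begin{aligned}
E(w\circ\psi_\eps^{-1})={}&\frac12\iint_{B\times B}|\bar w|^pk(x-y)\,\frac{|x-y|^N\det\nabla\psi_\eps(x)\det\nabla\psi_\eps(y)}{|\psi_\eps(x)-\psi_\eps(y)|^N}\dd x\dd y\\
&+\int_\Omega|w|^p\,(V\circ\psi_\eps)\det\nabla\psi_\eps\dd x.
\end{aligned}
\end{equation}
The two $\eps$-dependent weights have expansions $c_0+\eps c_1+O(\eps^2)$, uniformly in $x$ and $y$, with $c_1$ bounded and linear in $Z$. So $\J(w\circ\psi_\eps^{-1})$ is differentiable at $\eps=0$ for bounded $w$, and its derivative is linear in $Z$.

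\begin{proposition}\label{prop6-1}
If $u$ is an admissible solution, then
\begin{equation}\label{6-2}
\frac{\mathrm d}{\mathrm d\eps}\Big|_{\eps=0}\J(u\circ\psi_\eps^{-1})=-\kappa_p\int_{\partial\Omega}|\Tr u|^p\,Z\cdot\nu\dH.
\end{equation}
\end{proposition}
\begin{proof}
We may assume that $|Z|\le1$. Then $\Omega_\eps:=\psi_\eps(\Omega)$ and $v_\eps:=u\circ\psi_\eps^{-1}$ form a displacement; \eqref{5-2} follows by a change of variables. For every $\varphi\in L^1(\partial\Omega)$,
$$
\frac1\eps\int[\varphi]_\eps(\one_{\Omega_\eps}-\one_\Omega)\dd x\longrightarrow\int_{\partial\Omega}\varphi\,Z\cdot\nu\dH.
$$
Indeed, if $\varphi\in C^1(\R^N)$, then $[\varphi]_\eps=\varphi+O(\eps)$, and the left-hand side tends to $\int_\Omega\operatorname{div}(\varphi Z)$. The general case follows by density and~\eqref{5-3}. Hence~\eqref{5-10} gives the inequality $\ge$ in~\eqref{6-2}. Both sides are linear in $Z$, so replacing $Z$ by $-Z$ gives equality.
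\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm1-2}]
For (i), take $Z(x)=x$ near $\overline\Omega$. By~\eqref{2-1}, the left-hand side of~\eqref{6-2} equals
$$
\frac Np\,\EL(u)-\norm u_p^p-N\int_\Omega F(u)\dd x.
$$
Testing the equation with $u$ gives $\EL(u)=\int_\Omega uf(u)$, and~\eqref{1-5} follows.

For (ii), fix a unit vector $e$ and take the displacement of Lemma~\ref{lemA-1}. Since $\Tr u$ is constant and $|\Omega_\eps|=|\Omega|$, the integral in~\eqref{5-10} vanishes. Since $v_\eps$ and $u$ are equimeasurable,~\eqref{5-10} reduces to $E(v_\eps)\ge E(u)-o(\eps)$. By Lemma~\ref{lemA-1}, $u$ is symmetric about a hyperplane orthogonal to $e$ and nonincreasing away from it. That hyperplane contains the barycenter of $u$. As $e$ is arbitrary, $u$ is radially nonincreasing about its barycenter, and $\Omega=\{u>0\}$ is a ball.
\end{proof}

For the last theorem we recall from~\cite{DJS} that $X_0^p(\Omega)$ embeds compactly into $L^p(\Omega)$, and that the first eigenvalue has a nonnegative minimizer. By Section~\ref{s2} and Theorem~\ref{thm1-1}, each such minimizer is bounded, continuous and positive in $\Omega$. It is unique after normalization. Indeed, Minkowski's inequality gives $E((u^p+v^p)^{1/p})\le E(u)+E(v)$, with equality only if $u$ and $v$ are proportional.

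\begin{proof}[Proof of Theorem~\ref{thm1-3}]
Write $u=\phi_\Omega$ and $\lambda_\eps:=\lambda_{1,L,p}(\psi_\eps(\Omega))$. For $w\in X_0^p(\Omega)$ with $\norm w_p=1$, let $\mathcal R_\eps(w)$ be the Rayleigh quotient of $w\circ\psi_\eps^{-1}$. By~\eqref{6-1},
$$
|\mathcal R_\eps(w)-\mathcal R_0(w)-\eps\mathcal R'(w)|\le C\eps^2(1+E(w)),\qquad|\mathcal R'(w)|\le C(1+E(w)),
$$
where $\mathcal R'$ is continuous for the norm $(E(w)+\norm w_p^p)^{1/p}$. Let $w_\eps\ge0$ be the normalized minimizer of $\mathcal R_\eps$. The above estimates show that $E(w_\eps)$ is bounded and $\mathcal R_0(w_\eps)\to\lambda_0$. By compactness and uniqueness, $w_\eps\to u$ in $L^p$ and weakly in $X^p$. The norms converge too, so the convergence is strong by uniform convexity. Since
$$
\eps\mathcal R'(w_\eps)-C\eps^2\le\lambda_\eps-\lambda_0\le\eps\mathcal R'(u)+C\eps^2,
$$
the derivative of $\lambda_\eps$ at zero exists and equals $\mathcal R'(u)$.

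With $f=\lambda_0j$ we have $p\J=\EL-\lambda_0\norm\cdot_p^p$, which is nonnegative on $X_0^p(\Omega)$ and vanishes at $u$. So $u$ satisfies (A), and $\mathcal R'(u)$ is $p$ times the left-hand side of~\eqref{6-2}. This proves~\eqref{1-6}.

Suppose that~\eqref{1-6} vanishes whenever $\int_{\partial\Omega}Z\cdot\nu=0$. Then there is a constant $c$ such that $\int_{\partial\Omega}((\Tr u)^p-c)\,Z\cdot\nu=0$ for all $Z$. Thus $\Tr u$ is constant almost everywhere, and $\Omega$ is a ball by Theorem~\ref{thm1-2}(ii). Conversely, on a ball $u$ is radial by uniqueness, so its trace is constant.
\end{proof}

\section{Sharpness of the main theorems}\label{s7}
\subsection{Corners}
On a Lipschitz boundary, the trace need not exist everywhere and need not be bounded. We see this from the linear case, where the exact rate can be computed at every boundary point.

\begin{proposition}\label{prop7-1}
Let $p=2$, let $u$ be as in Theorem~\ref{thm1-1}, and let $\sigma\in\partial\Omega$. With $t=-\log|x-\sigma|$, the nontangential limit
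$$
\ell(\sigma):=\lim_{x\to\sigma}u(x)\exp\Bigl(\int_1^t\frac{1-\theta_\sigma(\tau)}\tau\dd\tau\Bigr)
$$
exists. If~\eqref{1-3} holds, then $\inf_{\partial\Omega}\ell>0$.
\end{proposition}
\begin{proof}
Put $U(t):=\int u(y)k_{e^{-t}}(y-\sigma)\dd y$ and $P(t):=\exp\int_1^t\theta_\sigma(\tau)\tau^{-1}\dd\tau$. By~\eqref{2-5}, $ct^{\theta_0}\le P(t)\le Ct^{1-\theta_0}$. The first estimate in~\eqref{3-3} reads $|tu(x)-U(t)|\le C\log t$. Since $U'(t)$ is the mean of $u$ over $\partial B_{e^{-t}}(\sigma)$, we obtain
$$
|(U/P)'|=|U'-\theta_\sigma U/t|/P\le C\bigl(t^{-1}\log t+\zeta_\sigma\bigr)t^{-\theta_0}.
$$
The right-hand side is integrable on $(t_1,\infty)$, uniformly in $\sigma$. So $U/P$ converges, and $tu(x)/P(t)$ has the same limit.

Under~\eqref{1-3}, take $\tilde u$ from the proof of Proposition~\ref{prop4-2}. By~\eqref{4-7}, the same lower bound holds for $(\tilde U/P)'$ on $(T,\infty)$. Moreover $\tilde U(T)\ge cT$. Hence $\tilde U/P\ge cT^{\theta_0}-C\ge1$ on $(T,\infty)$, for a large $T$ independent of $\sigma$. Since $U\ge m\tilde U$, we get $\ell\ge m$.
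\end{proof}

At a vertex $\sigma_0$ of a planar polygon with interior angle $\alpha$, the first eigenfunction of $L_\Delta$ is therefore nontangentially asymptotic to a positive multiple of
$$
\bigl|\log|x-\sigma_0|\bigr|^{\alpha/(2\pi)-1}.
$$
The limit~\eqref{1-2} is zero at a convex vertex and infinite at a reentrant one. At the points of an edge,
$$
\Tr\phi_\Omega(\sigma)=\ell(\sigma)\exp\int_1^\infty\Bigl(\theta_\sigma(\tau)-\frac12\Bigr)\frac{\mathrm d\tau}\tau.
$$
Near a reentrant vertex, $\theta_\sigma(\tau)\ge1/2$ for all $\tau$ beyond a fixed value, and $\theta_\sigma(\tau)\to\alpha/(2\pi)$ as $\sigma\to\sigma_0$. Fatou's lemma gives $\Tr\phi_\Omega(\sigma)\to\infty$. So the exponent $m=\infty$ cannot be allowed in Theorem~\ref{thm1-1}.

\subsection{The hypotheses}
Theorem~\ref{thm1-1} applies to every solution, and Theorem~\ref{thm1-3} holds for every $p$. Theorem~\ref{thm1-2} does not cover non-minimizing solutions when $p>2$, nor non-minimizing solutions that change sign when $p<2$. In the first case the lower bound for $R$ used in~\eqref{5-11} fails, and in the second the upper bound fails on the nodal set. We do not know whether~\eqref{1-5} holds for all such solutions. We also note that Theorem~\ref{thm1-3} requires a Lipschitz boundary, whereas the uniqueness of minimizers in~\cite{HLZ} requires no regularity.

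\appendix
\section{Continuous Steiner symmetrization}\label{appA}
We prove here the symmetrization lemma used in Theorem~\ref{thm1-2}(ii). The flow is that of Brock~\cite{Br}, and the linear gain is a variant of results in~\cite{CHVY,DV}. We give the argument because our solutions are only known to be continuous.

\begin{lemma}\label{lemA-1}
Let $u\in X_0^p(\Omega)\cap C(\R^N)$ be positive in $\Omega\subset B_{1/8}$, and let $e$ be a unit vector. There is a displacement with $|\Omega_\eps|=|\Omega|$ and $v_\eps$ equimeasurable with $u$, which has the following property. If $E(v_\eps)\ge E(u)-o(\eps)$, then $u$ is symmetric about a hyperplane orthogonal to $e$, and nonincreasing away from it along lines parallel to $e$.
\end{lemma}
\begin{proof}
\emph{Step 1: the flow.} Call $V\subset(-1,1)$ \emph{simple} if it is a finite union of open intervals $V_i$ with disjoint closures. Let each $V_i$ keep its length while its center moves according to $\dot c_i=-c_i$, and merge intervals when they touch. Denote the set at time $\eps$ by $V^\eps$. This flow preserves measure, moves points with speed at most $1$, and multiplies the barycenter by $e^{-\eps}$. Between merging times, the distance between any two centers decreases, even if they belong to different sets. It follows that the flow preserves inclusion. It also follows that $\iint_{V^\eps\times\tilde V^\eps}g(s-\tilde s)\dd s\dd\tilde s$ is nondecreasing in $\eps$, for every bounded even $g$ that is nonincreasing on $[0,\infty)$.

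For open $U\subset(-1,1)$, let $U^\eps$ be the union of $V^\eps$ over all simple $V\Subset U$. The properties of measure, inclusion and interaction pass to $U^\eps$ along an exhaustion. Write $x=(x',s)$ with $s=x\cdot e$, and for $l>0$ set
$$
U(x',l):=\{s:u(x',s)>l\},\qquad v_\eps(x):=\sup\{l>0:s\in U(x',l)^\eps\},
$$
where $\sup\emptyset=0$. Then $v_\eps$ is lower semicontinuous and $\{v_\eps(x',\cdot)>l\}=U(x',l)^\eps$. So $v_\eps$ is equimeasurable with $u$, and $\Omega_\eps:=\{v_\eps>0\}$ has measure $|\Omega|$. Every point of $U^\eps$ lies within $\eps$ of $U$, and $[s-\eps,s+\eps]\subset U$ implies $s\in U^\eps$. Since $u$ is continuous and positive exactly on $\Omega$, this gives~\eqref{5-1}. The speed bound also gives $|\int_{U^\eps}\phi-\int_U\phi|\le\eps|U|\norm{\phi'}_\infty$, and integration in $(x',l)$ gives~\eqref{5-2}.

\emph{Step 2: the energy.} For a bounded radially nonincreasing kernel $g\ge0$ supported in $\overline{B_1}$, let $E_g$ be the energy with $g$ in place of $k$. We use the identity
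$$
a^p+b^p-|a-b|^p=p(p-1)\int_0^a\!\int_0^b|l-\tilde l|^{p-2}\dd\tilde l\dd l\qquad(a,b\ge0).
$$
With $U=U(x',l)$ and $\tilde U=U(\tilde x',\tilde l)$, it shows that $E_g(u)-E_g(v_\eps)$ is the integral over $(x',l,\tilde x',\tilde l)$ of
\begin{equation}\label{A-1}
\frac{p(p-1)}2\,|l-\tilde l|^{p-2}\Bigl(\iint_{U^\eps\times\tilde U^\eps}-\iint_{U\times\tilde U}\Bigr)g(x'-\tilde x',s-\tilde s)\dd s\dd\tilde s\ \ge0.
\end{equation}
Let $g_0(z):=(1-|z|^2)_+/(2|S^{N-1}|)$. The kernel $k-g_0$ is nonnegative and radially nonincreasing. Applying~\eqref{A-1} to $\min\{k-g_0,n\}$ and letting $n\to\infty$, we find that $v_\eps\in X^p$ and
$$
E(u)-E(v_\eps)\ge E_{g_0}(u)-E_{g_0}(v_\eps).
$$
Suppose that $E(v_\eps)\ge E(u)-o(\eps)$, and put $I(U,\tilde U):=\iint_{U\times\tilde U}|s-\tilde s|^2$. By~\eqref{A-1} for $g_0$ and Fatou's lemma, for almost every $(x',l,\tilde x',\tilde l)$,
\begin{equation}\label{A-2}
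\liminf_{\eps\downarrow0}\frac{I(U,\tilde U)-I(U^\eps,\tilde U^\eps)}\eps=0.
\end{equation}

\emph{Step 3: symmetry.} For simple sets, between merging times,
\begin{equation}\label{A-3}
-\frac{\mathrm d}{\mathrm d\eps}I(V^\eps,\tilde V^\eps)=2\sum_{i,n}|V_i|\,|\tilde V_n|\,(c_i-\tilde c_n)^2,
\end{equation}
where the sum runs over the current components. We bound this sum from below in two ways, integrate in $\eps$, and pass to the limit along exhaustions of nonempty sets $U$ and $\tilde U$.

First, by Jensen's inequality, the sum is at least $e^{-2\eps}|V||\tilde V|$ times the squared distance between the initial barycenters. By~\eqref{A-2}, almost all nonempty sets $U(x',l)$ therefore have the same barycenter $s_0$.

Second, suppose that $V$ omits an interval of length $3\eta$ and has measure at least $\mu>0$ on each side of it. For $\eps<\eta$, the middle third of that interval stays empty. Each $\tilde c_n$ is then at distance at least $\eta/2$ from all centers on one of the two sides, so the sum is at least $\mu|\tilde V|\eta^2/4$. By~\eqref{A-2}, almost no $U(x',l)$ has such a gap. If we had $u(x',s_2)<\min\{u(x',s_1),u(x',s_3)\}$ for some $s_1<s_2<s_3$, continuity would produce a gap for an open set of pairs $(x',l)$. Hence every nonempty $U(x',l)$ is an interval, and almost every one is centered at $s_0$. By continuity, $u$ is symmetric about $\{s=s_0\}$ and nonincreasing away from it.
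\end{proof}

\end{document}
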